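\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\def\F{\mathbb{F}}
\def\E{\mathbb{E}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A Short Proof of Two Inducibility Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Even-Zohar and Linial (2015) constructed graphs with many induced $4$-paths,
and graphs with few $4$-cliques and $4$-anticliques.
Their analysis goes through the stationary vector of an $11 \times 11$ matrix.
In this note we derive both of their bounds by hand.
Once the graphs are encoded as signed matrices with zero row sums, only two densities matter,
and nesting multiplies each of them by $729/728$.
What remains is a small count on the $3 \times 3$ board.
\end{abstract}

\section{Introduction}\label{introsect}

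For simple graphs $H$ and $G$, let $P(H,G)$ be the probability that a random set of $|H|$ vertices of $G$
induces a copy of $H$. For a formal sum, put $P(H+H',G) = P(H,G)+P(H',G)$.
The \emph{inducibility} and the \emph{minimal inducibility} of $H$ are
$$ I(H) = \lim_{n \to \infty} \max_{|G|=n} P(H,G) \;, \qquad
   i(H) = \lim_{n \to \infty} \min_{|G|=n} P(H,G) \;. $$
Both limits exist, since averaging over subgraphs shows that the two sequences are monotone.

The study of $I(H)$ goes back to Pippenger and Golumbic~\cite{pg}.
Among graphs on four vertices, the only unresolved case is the path $P_4$.
Exoo~\cite{exoo} gave constructions for it, and Even-Zohar and Linial~\cite{el} improved on them as follows.

\begin{prop}[\cite{el}]\label{IP4}
$I(P_4) \geq 1173/5824 \approx 0.2014$.
\end{prop}

A recent account~\cite{six} still lists this as the best lower bound,
against an upper bound of about $0.2045$ from flag algebras.

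The second problem concerns the clique $K_4$ and the anticlique $A_4$.
Random graphs show that $i(K_4+A_4) \leq 1/32$, and Erd\H{o}s~\cite{erdos} expected equality.
Thomason~\cite{t89,t97} found counterexamples, which were then refined in~\cite{el}.

\begin{prop}[\cite{el}]\label{iK4A4}
$i(K_4+A_4) \leq 1411/46592 \approx 0.030284$.
\end{prop}

Computer-assisted work has since lowered this bound to $0.030145$~\cite{ppss} and to $0.030139$~\cite{ef}.

The proof of the two propositions in~\cite{el} follows the densities of all eleven $4$-vertex graphs.
It derives a bilinear formula for their behavior under composition,
evaluates the resulting $11 \times 11$ stochastic matrix for the Paley graph of order $9$,
finds its Perron--Frobenius vector, and takes a Fourier transform.
We keep the constructions, and replace this computation by a geometric series.

Several ingredients are borrowed.
The use of quadratic forms and of tensor products is due to Thomason~\cite{t89,t97},
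and nesting to Pippenger and Golumbic~\cite{pg}.
Cs\'oka, Hubai and Lov\'asz~\cite{chl} used zero row sums to isolate the signed densities of $K_4$ and the cycle $C_4$,
as we do in Lemma~\ref{reduction}.
Our contribution is to notice that the Paley graph has zero row sums if its diagonal is given weight $0$,
that each of these two densities then obeys its own scalar recursion under nesting (Lemma~\ref{nest}),
and that the initial values take a few lines to find (Lemma~\ref{board}).

\emph{Overview:}
Section~\ref{constsect} reduces both propositions to a table of six numbers.
Section~\ref{compsect} computes the table. Neither section relies on an outside result.
Section~\ref{discsect} contains two further remarks.

\section{Construction}\label{constsect}

A \emph{kernel} is a symmetric matrix $W : X \times X \to [-1,1]$ on a finite set $X$.
It is \emph{balanced} if each of its rows sums to zero.
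We identify a graph $F$ on $\{1,2,3,4\}$ with its set of edges, and write
$$ t(F,W) = \E \prod_{ij \in F} W(x_i,x_j) \;, \qquad k(W) = t(K_4,W) \;, \qquad c(W) = t(C_4,W) \;, $$
where $x_1,\dots,x_4$ are independent uniform points of $X$.
If $W$ is balanced and $F$ has a vertex $i$ of degree one, then averaging over $x_i$ gives $t(F,W)=0$. Therefore:
\begin{equation}\label{leaf}
\text{if $W$ is balanced, then $t(F,W)=0$ unless $F$ is empty, a triangle, $C_4$, $K_4-e$ or $K_4$.}
\end{equation}

\begin{lem}\label{reduction}
Every balanced kernel $W$ satisfies
$$ I(P_4) \;\geq\; \tfrac{3}{16}\bigl(1-k(W)-c(W)\bigr) \;, \qquad
   i(K_4+A_4) \;\leq\; \tfrac{1}{32}\bigl(1+k(W)+3c(W)\bigr) \;. $$
\end{lem}

\begin{proof}
Give each of $n \geq 4$ vertices an independent uniform label $x_i \in X$.
Then join each pair $ij$, independently, with probability $(1+W(x_i,x_j))/2$.
Vertices $1,2,3,4$ induce a given labeled graph $H$ with probability
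$$ \E \prod_{ij \in H} \frac{1+W(x_i,x_j)}{2} \prod_{ij \in K_4 \setminus H} \frac{1-W(x_i,x_j)}{2}
   \;=\; \frac{1}{64} \sum_{F \subseteq K_4} (-1)^{|F \setminus H|}\, t(F,W) \;. $$
Add the same expression for the complement of $H$.
The terms with $|F|$ odd cancel and the others double.
By~(\ref{leaf}), only the empty graph, $K_4$ and the three $4$-cycles survive.

For $H=K_4$ all signs are positive, and the total is $(1+k+3c)/32$.
A path $H$ misses three edges of $K_4$, and it misses one, two and three edges of the three $4$-cycles.
So here the total is $(1-k-c)/32$, and the twelve labeled paths form six complementary pairs.
The right-hand sides in the lemma are thus the expected values of $P(P_4,G)$ and $P(K_4+A_4,G)$
in our random graph $G$, for every $n$.
Each expectation lies between the minimum and the maximum over $n$-vertex graphs.
\end{proof}

We use two operations on kernels. The \emph{tensor product} is
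$$ (U \otimes W)\bigl((x,u),(y,v)\bigr) \;=\; U(x,y)\,W(u,v) \;. $$
It is balanced whenever $W$ is, and since the two coordinates of a random point are independent,
\begin{equation}\label{mult}
t(F,U \otimes W) \;=\; t(F,U)\,t(F,W) \;.
\end{equation}
If $S$ is a kernel with zero diagonal, the \emph{composition} places a copy of $W$ in each diagonal entry:
$$ (S \odot W)\bigl((x,u),(y,v)\bigr) \;=\; S(x,y) + \delta_{xy}\,W(u,v) \;. $$
This is again a kernel, and it is balanced whenever $S$ and $W$ are.

Now let $S$ be the following kernel on the nine cells of the $3 \times 3$ board.
Its diagonal is zero, and for distinct cells $S(x,y)$ is $+1$ if they share a row or a column, and $-1$ otherwise.
Each cell has four partners of each sign, so $S$ is balanced. Hence so are the \emph{nested} kernels
$$ N_1 = S \;, \qquad N_{n+1} = S \odot N_n \;. $$
For $m=1,2$, define a kernel on $\F_2^{2m}$ by $U_m(x,y) = (-1)^{q_m(x+y)}$, where
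$$ q_1(z) = z_1^2+z_1z_2+z_2^2 \;, \qquad q_2(z) = z_1^2+z_1z_2+z_2^2+z_3z_4 \;. $$
The balanced kernels $U_1 \otimes N_n$ and $U_2 \otimes N_n$ are the signed adjacency matrices of the two graph
sequences of~\cite{el}, with a vanishing proportion of the entries set to zero.
We show in the next section that their factors have these densities:
\begin{equation}\label{values}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
  & U_1 & U_2 & N_n,\ n \to \infty \\ \hline
k & -1/2 & -1/4 & 18/91 \\
c & 1/4 & 1/16 & 9/91
\end{array}
\end{equation}
Apply Lemma~\ref{reduction} to $U_1 \otimes N_n$ and to $U_2 \otimes N_n$, use~(\ref{mult}), and let $n \to \infty$.
This gives Propositions~\ref{IP4} and~\ref{iK4A4}:
\begin{align*}
I(P_4) &\;\geq\; \frac{3}{16}\left(1+\frac12\cdot\frac{18}{91}-\frac14\cdot\frac{9}{91}\right) \;=\; \frac{1173}{5824} \;, \\
i(K_4+A_4) &\;\leq\; \frac{1}{32}\left(1-\frac14\cdot\frac{18}{91}+\frac{3}{16}\cdot\frac{9}{91}\right) \;=\; \frac{1411}{46592} \;.
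\end{align*}

\section{Computation}\label{compsect}

We begin with the first two columns of~(\ref{values}).

\begin{lem}\label{quad}
For $m=1,2$ we have $k(U_m) = -2^{-m}$ and $c(U_m) = 4^{-m}$.
\end{lem}

\begin{proof}
Put $q=q_m$. Then $q(y+z)=q(y)+q(z)+b(y,z)$, where $b$ is the nondegenerate symmetric bilinear form
$y_1z_2+y_2z_1$, plus $y_3z_4+y_4z_3$ if $m=2$. Expanding modulo $2$,
$$ \sum_{ij \in K_4} q(x_i+x_j) = q(x_1+x_2+x_3+x_4) \;, \qquad
   \sum_{ij \in \{12,23,34,41\}} q(x_i+x_j) = b(x_1+x_3,\,x_2+x_4) \;. $$
So, with $y$ and $z$ independent and uniform, $c(U_m) = \E(-1)^{b(y,z)} = \Pr(y=0) = 4^{-m}$
and $k(U_m) = \E(-1)^{q(z)}$.
The last mean is $-1/2$ for $q_1$, which vanishes only at the origin,
and the term $z_3z_4$ in $q_2$ multiplies it by $1/2$.
\end{proof}

\begin{lem}\label{board}
We have $k(S) = 16/81$ and $c(S) = 8/81$.
\end{lem}

\begin{proof}
Let $T$ be the $3 \times 3$ matrix with $-1$ on the diagonal and $+1$ elsewhere. Its eigenvalues are $1,-2,-2$.
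Since $S = \mathrm{Id} - T \otimes T$, the eigenvalues of $S$ are one $0$ and eight $\pm 3$.
Thus $c(S) = \operatorname{tr}(S^4)/9^4 = 8/81$.

Only quadruples of distinct cells contribute to $k(S)$.
Such a quadruple contributes $(-1)^{r+r'}$, where $r$ of its six pairs share a row and $r'$ share a column.
Four cells split among the rows as $3+1$, $2+2$ or $2+1+1$, giving $r=3$, $2$ or $1$.
Hence $r$ is even just for the $3 \cdot 3 \cdot 3 = 27$ sets of type $2+2$, and similarly $r'$ is even for $27$ sets.
Both are even just for the $9$ rectangles.
So $r+r'$ is odd for $2(27-9)=36$ of the $\binom94=126$ sets, and
$k(S) = 4!\,(90-36)/9^4 = 16/81$.
\end{proof}

The remaining step is that the two levels of a composition do not interact.

\begin{lem}\label{nest}
If $W$ is balanced and $F$ is $C_4$ or $K_4$, then
$$ t(F,S \odot W) \;=\; t(F,S) + t(F,W)/9^3 \;. $$
\end{lem}

\begin{proof}
Expand the product of $S(x_i,x_j)+\delta_{x_ix_j}W(u_i,u_j)$ over $ij \in F$,
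letting $D$ be the set of edges at which the second summand is taken:
$$ t(F,S \odot W) \;=\; \sum_{D \subseteq F} t(D,W) \cdot
   \E \prod_{ij \in D} \delta_{x_ix_j} \prod_{ij \in F \setminus D} S(x_i,x_j) \;. $$
The terms $D=\varnothing$ and $D=F$ are the two in the statement.
By~(\ref{leaf}), any other nonzero term must have $F=K_4$, with $D$ a triangle, $C_4$ or $K_4-e$.
In the last two cases all the $x_i$ are forced to coincide, and an edge of $F \setminus D$ contributes $S(x,x)=0$.
For a triangle, three of the $x_i$ equal some $x$, and summing over the fourth gives
$\sum_y S(x,y)^3 = \sum_y S(x,y) = 0$.
\end{proof}

Consequently, for $F=C_4$ and $F=K_4$,
$$ t(F,N_n) \;=\; t(F,S) \sum_{j=0}^{n-1} 729^{-j} \;\xrightarrow{\;n \to \infty\;}\; \frac{729}{728}\, t(F,S) \;. $$
By Lemma~\ref{board} the limits are $9/91$ and $18/91$ respectively.
This is the last column of~(\ref{values}), and both propositions are proved.

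\section{Discussion}\label{discsect}

The computation shows how little is owed to nesting.
Already $U_1 \otimes S$ and $U_2 \otimes S$, on $36$ and $144$ points, give
$$ I(P_4) \;\geq\; \frac{29}{144} \approx 0.20139 \;, \qquad
   i(K_4+A_4) \;\leq\; \frac{157}{5184} = \frac{3768}{124416} \;, $$
the latter just below the value $3769/124416$ of Thomason's construction in~\cite{t97}.
Nesting multiplies the gains over the random values $3/16$ and $1/32$ by exactly $729/728$.

The proof of Lemma~\ref{nest} works for any balanced kernel on $s$ points
with zero diagonal and entries in $\{0,\pm1\}$, with $s^3$ in place of $9^3$.
It therefore applies to every $s$-vertex regular graph of degree $(s-1)/2$.
For the pentagon, $k=-24/125$ and $c=20/125$.
Nesting turns these into $-6/31$ and $5/31$, and Lemma~\ref{reduction} returns
Exoo's bound $I(P_4) \geq 6/31$~\cite{exoo}.
To improve Proposition~\ref{IP4}, it would suffice to find a single balanced kernel with $k+c < -27/364$.
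We do not know whether one exists.

\end{document}
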